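# Exact macro-particle and chaotic sea solutions for the saturated Single-Pass Free Electron Laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** The saturated Single-Pass Free Electron Laser is commonly pictured as a macro-particle moving in a uniform chaotic sea. We treat this picture exactly in the Vlasov equation, with the energy and momentum of a cold beam. All stationary states that decrease with the particle energy are shown to have intensity in a sharp interval, which is $0.593\le I/N<1$ at perfect tuning. For every detuning, each value in the interval is realized by a macro-particle and a sea whose parameters are given by elliptic integrals. These states are nonlinearly stable. For almost all of them we construct nearby solutions whose intensity oscillates forever and whose sea contains chaotic orbits. When the sea is light, we obtain exact oscillations of any depth.

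## I. General background

In a single-pass Free Electron Laser (FEL), a relativistic beam crosses an undulator and amplifies a copropagating optical wave. The one-dimensional model of Bonifacio et al. [1], which also governs the beam-plasma instability [2], gives an exponential growth followed by large oscillations of the intensity. In this late regime $N_m$ of the $N$ electrons move together as a *macro-particle*. The other $N_c$ form a uniform *chaotic sea* between two boundaries of mean momenta $\omega_\pm$. Tennyson, Meiss and Morrison [3] identified the boundaries with invariant tori, kept one Fourier harmonic of each, and obtained a Hamiltonian with four degrees of freedom.

Antoniazzi, Elskens, Fanelli and Ruffo [4] computed $N_m$ and $\omega_\pm$ from the intensity predicted by the statistical theory of Ref. [5]. Their calculation linearizes the boundaries, omits their modulation from the kinetic energy, and is solved at zero detuning. Later work tested the statistical theory [6] and followed test particles in the field recorded in simulations [7]. To our knowledge, it has not been shown that this structure is stable under the Vlasov dynamics, or that its oscillations can escape damping.

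Related ideas appear in other systems. Core-halo states were used for the Hamiltonian Mean Field model in Ref. [8], and stability was obtained from rearrangements in Refs. [9]. Oscillating stellar systems were studied numerically and perturbatively in Refs. [10]. Exact quasi-periodic water-bags were recently constructed near homogeneous states of the Vlasov-Poisson equation [11]. The states considered here are strongly bunched, and their wave traps particles.

In this paper we remove the approximations in the closure of Ref. [4] and solve it for all detunings. We bound its statistical input without using any entropy. We then prove stability and construct undamped oscillations of the full Vlasov equation. We do not prove that the cold beam relaxes to one of these solutions.

Section II introduces the model. Sections III and IV give the bounds and the closure, and Section V proves stability. Sections VI and VII deal with the oscillations. Section VIII compares the formulas with published simulations, and Section IX concludes.

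## II. From the Vlasov-wave system to the stationary states

Let $t$ be the rescaled longitudinal coordinate and $\delta$ the detuning. In terms of the field $A$ of Ref. [4], set $\psi=-iA^*$, so that $J=I/N=|\psi|^2$. The electron distribution $\mu$ is a probability measure transported by

$$
\dot\theta=p,\qquad \dot p=2\,\mathrm{Im}(\psi e^{-i\theta}),\qquad i\dot\psi=\delta\psi+B,\qquad B=\int e^{i\theta}d\mu. \tag{1}
$$

This system has unique global solutions, which the $N$-body dynamics follows on finite time intervals as $N\to\infty$ [12]. It conserves

$$
\epsilon=\int\frac{p^2}{2}\,d\mu-\delta|\psi|^2-2\,\mathrm{Re}(\psi B^*),\qquad \sigma=\int p\,d\mu+|\psi|^2. \tag{2}
$$

A cold beam with an infinitesimal seed has $\epsilon=\sigma=0$.

In a frame of velocity $v$, put $q=\theta-vt$ and $u=p-v$, and remove the factor $e^{ivt}$ from $\psi$ and $B$. Then

$$
\ddot q=2\,\mathrm{Im}(\psi e^{-iq}),\qquad i\dot\psi+\kappa\psi=B,\qquad \kappa=-v-\delta. \tag{3}
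$$

For a constant field $\psi=a>0$, each electron conserves $h=u^2/2+2a(1-\cos q)$. We call a stationary solution *monotone* if $\mu$ is a nonincreasing function of $h$, plus possibly a point mass at $h=0$. This class includes the Lynden-Bell, Gibbs and core-halo states.

A monotone state has mean momentum $v$ and real bunching $B=b$. Equations (2) and (3), with $\epsilon=\sigma=0$, therefore give

$$
v=-a^2,\qquad b=\kappa a=a^3-\delta a,\qquad \langle u^2\rangle=a\,(a^3+2b). \tag{4}
$$

## III. Bounding the saturated intensity

Consider the normalized uniform distribution, or water-bag, on $\{h\le a\lambda\}$. Define its averages

$$
X(\lambda)=\langle1-\cos q\rangle,\qquad Y(\lambda)=\langle u^2\rangle/a,
$$

which do not depend on $a$. The value $\lambda=0$ describes a point mass, and $\lambda=4$ is the separatrix. The Appendix proves three properties.

* **(a)** $X$ increases from 0 to 1.
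* **(b)** $Y/X$ decreases to a minimum $r_*$, reached at some $\lambda_*>4$. It then increases to infinity with positive derivative.
* **(c)** On the arc $\lambda>4$, $Y$ is a strictly convex function of $X$.

Let $X_*=X(\lambda_*)$. Define $T(X)=r_*X$ for $X\le X_*$, and let $T$ follow the arc for $X_*\le X<1$. The line is tangent to the arc, so $T$ is convex and increasing. Every water-bag lies on or above its graph.

A monotone state is a convex combination of water-bags. Hence the point $(1-b,\langle u^2\rangle/a)$ is an average of points $(X,Y)$. This gives $b>0$. Also $b<1$, because $b=1$ would force $\langle u^2\rangle=0$, contrary to (4). Jensen's inequality yields

$$
a^3+2b\ \ge\ T(1-b). \tag{5}
$$

Let $a(b)$ be the positive root of $a^3-\delta a=b$, which increases with $b$. The left side of (5) then increases with $b$, while the right side decreases from $+\infty$ to 0. They meet at a single point $b_*(\delta)\in(0,1)$.

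**Result 1.** *For any $\delta$, every monotone state with $\epsilon=\sigma=0$ and nonzero field satisfies*

$$
a(b_*)^2\le J<a(1)^2. \tag{6}
$$

The next section shows that all these values occur.

## IV. Closed expressions for $N_m$, $\omega_\pm$ and $V_\pm$

Place a mass $m=N_m/N$ at $h=0$, and spread the rest, $n_c=1-m$, uniformly over a water-bag with $\lambda=4/k^2>4$. Its boundaries are $u=\pm u_b(q)$, where

$$
u_b=\frac{\sqrt{8a}}{k}\sqrt{1-k^2\sin^2(q/2)}.
$$

Denote by $K$ and $E$ the complete elliptic integrals of modulus $k$. The Appendix gives

$$
Y=\frac{8}{9k^2}\Big[2(2-k^2)-(1-k^2)\frac KE\Big],\qquad X=\frac{2}{k^2}-\frac34Y. \tag{7}
$$

The state solves (3) with $\epsilon=\sigma=0$ exactly when $v=-a^2$, $a=a(b)$ and

$$
n_cX=1-b,\qquad n_cY=a^3+2b. \tag{8}
$$

Let $b\in[b_*,1)$. By (5),

$$
\frac{a^3+2b}{1-b}\ge \frac{T(1-b)}{1-b}\ge r_*.
$$

Property (b) then gives a unique $\lambda\ge\lambda_*$ for which $Y/X$ equals the left side.

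It remains to check that $m\ge0$. If $1-b>X(\lambda)$, then $T(1-b)/(1-b)>Y(\lambda)/X(\lambda)$, which contradicts (5). Thus $n_c\le1$. For $b>b_*$ inequality (5) is strict, and the same argument gives $\lambda>\lambda_*$ and $m>0$.

We write $\omega_\pm=\bar\omega\pm\Delta\omega/2$ for the mean momenta of the boundaries and $|V_\pm|$ for the amplitudes of their first harmonics.

**Result 2.** *For any $\delta$ and any $J=a^2$ in (6), there is exactly one macro-particle and sea state with $\epsilon=\sigma=0$ and $\lambda\ge\lambda_*$. With $b=a^3-\delta a$, it is given by*

$$
\frac{Y}{X}=\frac{a^3+2b}{1-b},\qquad \frac{N_m}{N}=1-\frac{1-b}{X},\qquad \bar\omega=-J,
$$
$$
\Delta\omega=\frac{8\sqrt{2a}\,E}{\pi k},\qquad |V_\pm|=(1-X)\,\Delta\omega. \tag{9}
$$

*These quantities are analytic in $b\in(b_*,1)$.*

The state predicted by the statistical theory [5] is monotone. Its intensity is therefore an admissible input to (9) at every detuning.

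For small $k$ one has $Y\simeq8/(3k^2)$ and $1-X\simeq k^2/8$. At this order we recover the relations $\Delta\omega^2=(36J^2-24\delta J)/n_c$ and $|V_\pm|=4\sqrt J/\Delta\omega$ of Ref. [4].

From now on we fix $b\in(b_*,1)$. We write $w=\Delta\omega/2$, and $f_c=n_c/(4\pi w)$ for the density of the sea.

## V. Nonlinear stability of the macro-particle and the sea

We use the rearrangement method [9]. Consider any solution of the form $\mu=\mu_m+f\,d\theta\,dp$, where $\mu_m$ is a positive measure of mass $\tilde m$ and $0\le f\le\tilde f_c$. The flow preserves this form. In particular, the macro-particle may now be a cloud of distinct electrons. Set

$$
\eta=|\epsilon|+|\sigma|+|\tilde m-m|+|\tilde f_c-f_c|.
$$

Write $\psi=\alpha e^{i\varphi}$, $\bar p=\sigma-\alpha^2$ and

$$
h_t=\tfrac12(p-\bar p)^2+2\alpha\,[1-\cos(\theta-\varphi)].
$$

Equations (2) give, at every time,

$$
\epsilon=\tfrac12(\sigma-\alpha^2)^2-\delta\alpha^2-2\alpha+\int h_t\,d\mu. \tag{10}
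$$

Suppose first that $\tilde m=m$ and $\tilde f_c=f_c$. Let $f_\alpha$ be the water-bag of density $f_c$ and mass $n_c$ bounded by a level line $h_t=h_\alpha$. Put

$$
G(\alpha)=\tfrac12\alpha^4-\delta\alpha^2-2\alpha+\int h_tf_\alpha.
$$

The functions $f$ and $f_\alpha$ have the same mass, and $f-f_\alpha$ has the sign of $h_t-h_\alpha$ wherever it is nonzero. So (10) becomes

$$
G(\alpha)+\int h_t\,d\mu_m+\int|h_t-h_\alpha|\,|f-f_\alpha|=\epsilon+\sigma\alpha^2-\tfrac12\sigma^2. \tag{11}
$$

The stationary state itself shows that $G(a)=0$. Since $f_\alpha$ minimizes $\int h_tf$,

$$
G'(\alpha)=2(\alpha^3-\delta\alpha-1+n_cX),
$$

which vanishes at $a$ by (8).

Let $\chi_0=-n_c\,dX/d\alpha$ at $\alpha=a$, where the derivative is taken at fixed area. The Appendix shows that $\chi_0<3n_cY/(8a)$, and this equals $\frac38(a^2+2\kappa)$ by (8). Therefore

$$
\tfrac12G''(a)=2a^2+\kappa-\chi_0>\tfrac{13}{8}a^2+\tfrac14\kappa>0. \tag{12}
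$$

Thus $G(\alpha)\ge c(\alpha-a)^2$ on some interval $|\alpha-a|\le r$, with $c>0$.

On this interval the right side of (11) is $O(\eta)$. Allowing $\tilde m\neq m$ and $\tilde f_c\ne f_c$ changes $G$ by only $O(\eta)$. For small $\eta$, the continuous function $\alpha(t)$ can therefore never reach $a\pm r$. Each term on the left of (11) remains $O(\eta)$.

Finally, the strip $|h_t-h_\alpha|\le\sqrt\eta$ has area $O(\sqrt\eta)$. Estimating separately inside and outside it gives $\|f-f_\alpha\|_{L^1}=O(\sqrt\eta)$.

**Result 3.** *For any $\delta$ and $b\in(b_*,1)$, there are $r,\eta_0,C>0$ with the following property. If $\eta\le\eta_0$ and $|\alpha(0)-a|<r$, then for all $t$*

$$
(\alpha-a)^2+\int\big[(p-\bar p)^2+1-\cos(\theta-\varphi)\big]d\mu_m+\|f-f_{\rm sea}\|_{L^1}^2\le C\eta.
$$

*Here $f_{\rm sea}$ is the sea of Result 2, centred at $(\varphi,\bar p)$.*

## VI. Determining the frequency of the oscillations

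An electron on the upper boundary has frequency $\omega_b=\pi\sqrt{2a}/(kK)$. Let $\phi$ be its angle variable, so that $u_b\partial_q=\omega_b\partial_\phi$. The Fourier series of the Jacobi functions give

$$
\cos q=C_0+\sum_{\ell\ge1}C_\ell\cos\ell\phi,\qquad \sin q=\sum_{\ell\ge1}S_\ell\sin\ell\phi,
$$
$$
C_\ell=\frac{\omega_b^2\,\ell}{a\sinh\ell\gamma},\qquad S_\ell=\frac{\omega_b^2\,\ell}{a\cosh\ell\gamma},\qquad \gamma=\pi\frac{K(\sqrt{1-k^2})}{K(k)}.
$$

A moving boundary $u=P(q,t)$ obeys

$$
\partial_tP+P\,\partial_qP=2\,\mathrm{Im}(\psi e^{-iq}).
$$

Put $\psi=a+x+iy$ and $P_\pm=\pm(u_b+g_\pm/u_b)$. To first order,

$$
\partial_tg_\pm\pm\omega_b\,\partial_\phi\big(g_\pm-2x\cos q-2y\sin q\big)=0.
$$

At a frequency $\nu$ that is not a multiple of $\omega_b$, the harmonic $\ell$ of $g_++g_-$ equals that of $2x\cos q+2y\sin q$ multiplied by $2\ell^2\omega_b^2/(\ell^2\omega_b^2-\nu^2)$. The bunching of the sea changes by

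$$
\frac{f_c}{\omega_b}\int(g_++g_-)\,e^{iq}\,d\phi=\chi_c\,x+i\chi_s\,y,
$$

where, with $z=\nu^2$,

$$
\chi_c(z)=\frac{n_c}{w\omega_b}\sum_{\ell\ge1}\frac{\ell^2\omega_b^2\,C_\ell^2}{\ell^2\omega_b^2-z},\qquad
\chi_s(z)=\frac{n_c}{w\omega_b}\sum_{\ell\ge1}\frac{\ell^2\omega_b^2\,S_\ell^2}{\ell^2\omega_b^2-z}. \tag{13}
$$

Let $\zeta$ be the position of the macro-particle. Substitute $x=\hat x\cos\nu t$, $y=\hat y\sin\nu t$ and $\zeta=\hat\zeta\sin\nu t$ in the linearization of (3). Multiplying the macro-particle equation by $m/2$, we find $L(\nu)(\hat x,\hat y,\hat\zeta)^T=0$, with the symmetric matrix

$$
L(\nu)=\begin{pmatrix}\kappa-\chi_c&-\nu&0\\-\nu&\kappa-\chi_s&-m\\0&-m&\frac m2(2a-z)\end{pmatrix}. \tag{14}
$$

Define $\tilde\chi(z)=[\chi_s(z)-\chi_s(0)]/z$. The Appendix proves

$$
\chi_c(0)=\chi_0,\qquad \chi_s(0)=\kappa-\frac ma,\qquad \tilde\chi(0)=\frac{n_c}{2a^2}\Big(1-\frac{\omega_b}{w}\Big). \tag{15}
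$$

The second identity gives $\det L=\frac m2\,z\,D(z)F(z)$, where

$$
D=\frac ma+(2a-z)\tilde\chi,\qquad F=\chi_c-\kappa-\frac{2a-z}{D}. \tag{16}
$$

Let $z_0$ be the first zero of $D$ in $(0,\omega_b^2)$, or $\omega_b^2$ if there is none. On $[0,z_0)$ the functions $\chi_c$ and $\tilde\chi$ are positive and increasing, and

$$
F'=\chi_c'+\frac{m/a+(2a-z)^2\tilde\chi'}{D^2}>0.
$$

By (15), $D(0)<1/a$. Hence $F(0)<\chi_0-\kappa-2a^2$, which is negative by (12).

At the other end, $F\to+\infty$ as $z\to z_0$. Indeed, either $\chi_c$ has a pole there, or $D$ vanishes at a point $z_0>2a$.

Consequently $F$ has exactly one zero $\Omega^2$ in $(0,z_0)$. It is simple, and so analytic in $b$. The frequency $\Omega$ is the lowest positive root of $\det L$. Its null vector has $\hat x\ne0$, since $\hat x=0$ would force $\hat y=\hat\zeta=0$ in (14). We normalize it by $\hat x=1$.

## VII. Constructing undamped oscillations

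The region between two invariant curves of a periodically forced pendulum is invariant, however irregular the motion inside it may be [3]. We shall make such a region self-consistent.

We use the invariant curve theorem of Moser and Rüssmann, in the form due to Herman [13]:

> Let $(\phi,I)\mapsto(\phi+g(I),I)$ be a smooth twist map with $g(I_0)=2\pi\rho$, $g'(I_0)\neq0$ and $\rho$ Diophantine. Every exact symplectic map sufficiently $C^\infty$-close to it has an invariant curve near $I=I_0$, on which it is smoothly conjugate to the rotation by $2\pi\rho$. This curve is locally unique and depends smoothly on the map.

The period map of the particle equation (3) is analytic in $(q,u)$ even when $\psi$ is only continuous in time. It also depends smoothly on $\psi\in C^0$. The derivatives lost in the invariant curve theorem are thus phase-space derivatives only, and the ordinary implicit function theorem will suffice for the field.

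We call a field *reversible* if $\psi(-t)=\psi(t)^*$. For such a field, $q(t)\mapsto-q(-t)$ maps orbits to orbits. By uniqueness, the boundaries satisfy $P_\pm(-q,-t)=P_\pm(q,t)$, so the bunching of the sea is also reversible.

### A. Oscillations around the stationary states

**Choice of $b$.** As $b\to1$ we have $n_c\to0$ and $\omega_b\to\infty$. The functions $\chi_c$, $\chi_s$ and $\tilde\chi$ then tend to zero locally uniformly. It follows that

$$
\Omega^2\to2a+a^{-2},\qquad \det L(n\Omega)\to\tfrac12n^2(n^2-1)(2a+a^{-2})^2.
$$

The analytic function $\rho(b)=\omega_b/\Omega$ tends to infinity, so it is not constant. For $n\ge2$, the meromorphic function $b\mapsto\det L(n\Omega)$ does not vanish identically. Hence, for almost every $b$,

$$
\rho\ \text{is Diophantine},\qquad \frac{d\rho}{db}\ne0,\qquad \det L(n\Omega)\ne0\quad(n\ge2). \tag{17}
$$

Fix such a $b$, and let $\rho_0$ be the corresponding value of $\rho$.

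**The equations.** Let $\tilde\Omega$ be the unknown frequency and $\tau=\tilde\Omega t$. Write $\psi=\alpha+\psi_1(\tau)$, with $\alpha$ real and $\psi_1$ reversible of zero mean, and take $\zeta$ odd. The unknowns are the $2\pi$-periodic functions $U=(\psi_1,\zeta)\in C^1\times C^2$ and five numbers

$$
\Lambda=(\alpha,m,f_c,\kappa,\tilde\Omega).
$$

Denote their stationary values, with $\tilde\Omega=\Omega$, by $\Lambda_0$.

Near $(0,\Lambda_0)$, the invariant curve theorem provides curves of rotation numbers $\pm\rho_0$. The flow carries them into periodic graphs $P_\pm(q,\tau)$. The density $f_c$ between these graphs solves the Liouville equation exactly, and

$$
B=me^{i\zeta}+f_c\int_0^{2\pi}(P_+-P_-)\,e^{iq}\,dq
$$

is a smooth $C^0$-valued function of $(\psi_1,\zeta,\Lambda)\in C^0\times C^0\times\mathbb R^5$.

We split the remaining equations into two groups.

* $\mathcal F(U,\Lambda)=0$ consists of the zero-mean part of the field equation (3) and the macro-particle equation multiplied by $m/2$. It takes values in $C^0\times C^0$ with the same symmetries as $U$, and $\mathcal F(0,\Lambda)=0$.
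* $\mathcal G(U,\Lambda)=0$ consists of four real equations: the mean of the field equation, unit mass, $\sigma=0$ and $\epsilon=0$. The last three are imposed at $\tau=0$, with $v=-\kappa-\delta$.

**The linearization.** The operator $\mathcal L=\partial_U\mathcal F(0,\Lambda_0)$ is an isomorphism, formed by its highest derivatives, plus a compact operator. It is therefore Fredholm of index zero. On the $n$th harmonic it acts as $L(n\Omega)$.

By (17), its kernel is spanned by the mode $U_0$ found in Section VI. Its range consists of the functions whose first harmonic is orthogonal to $U_0$.

At $U=0$, we may replace $(f_c,\tilde\Omega)$ by the coordinates $(n_c,\lambda)$. Eliminating $m$ and $\kappa$ then reduces $\mathcal G=0$ to (8). The Jacobian of (8) in $(n_c,\lambda)$ is $n_c(XY'-YX')>0$. Thus $\partial_\Lambda\mathcal G$ has rank four, and its kernel is tangent to the family of Result 2.

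Along this family $\tilde\Omega=\omega_b(b)/\rho_0$. Because $d\rho/db\ne0$, the difference $\tilde\Omega-\Omega(b)$ has a simple zero, and so does $\det L(\tilde\Omega)$. For a symmetric matrix with a one-dimensional kernel, this means

$$
U_0^T\,\frac{dL}{db}\,U_0\ne0. \tag{18}
$$

**The nonlinear solution.** Following Crandall and Rabinowitz [14], put $U=s(U_0+W)$, where the real part of the field component of $W$ has no $\cos\tau$ term. The map $(W,\Lambda,s)\mapsto(\mathcal F/s,\mathcal G)$ is smooth and vanishes at $(0,\Lambda_0,0)$. Its derivative in $(W,\Lambda)$ there is

$$
(W,\Lambda_1)\mapsto\big(\mathcal LW+(\partial_\Lambda\mathcal L\cdot\Lambda_1)U_0,\ \ \partial_\Lambda\mathcal G\cdot\Lambda_1\big),
$$

which is Fredholm of index zero.

Suppose this expression vanishes. The second component makes $\Lambda_1$ tangent to the stationary family. Projecting the first component on $U_0$ and using (18) gives $\Lambda_1=0$, and then $W=0$.

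The derivative is therefore invertible, and the implicit function theorem gives a solution for every small $s$. The shift $\tau\to\tau+\pi$ changes $s$ into $-s$, so $\Lambda(s)=\Lambda_0+O(s^2)$.

**Chaos in the sea.** To first order in $s$, the pendulum is perturbed by the force

$$
2s\,(\hat y\sin\Omega t\cos q-\cos\Omega t\sin q).
$$

Its separatrices are $\pm q_0(t)$, with $q_0=2\arctan\sinh(\sqrt{2a}\,t)$. After one integration by parts, their Melnikov functions are

$$
2\Omega\sin\Omega t_0\left[\frac{\pi\Omega}{a\sinh(\pi\Omega/\sqrt{8a})}\pm\hat y\int_{-\infty}^\infty\sin q_0\,\sin\Omega t\,dt\right].
$$

At least one bracket is nonzero, so the corresponding function has simple zeros. For small $s\neq0$, the period map then has a transverse homoclinic point, and some iterate has a horseshoe [15]. This set lies near the separatrix, and hence inside the sea.

**Result 4.** *For any $\delta$ and almost every $b\in(b_*,1)$, the state of Result 2 belongs to a smooth family of exact solutions of (1) with $\epsilon=\sigma=0$. Each consists of a macro-particle and a uniform sea, and is periodic in a moving frame. The intensity is*

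$$
J(t)=a^2+2as\cos\big(\tilde\Omega(s)\,t\big)+O(s^2),\qquad \tilde\Omega(s)=\Omega+O(s^2),
$$

*uniformly for all $t$, with $\Omega$ given by (16). For small $s\ne0$, the electron motion in the sea has positive topological entropy.*

### B. Oscillations of arbitrary depth

Let $\delta<\delta_c=3/4^{1/3}$, which is the high-gain range. We start from the integrable problem of one macro-particle with no sea [3,16] and $\sigma=0$. The variable $Z=\psi e^{-i\theta}$ obeys $i\dot Z=(\delta-|Z|^2)Z+1$ and conserves

$$
\epsilon_1=\tfrac12|Z|^4-\delta|Z|^2-2\,\mathrm{Re}\,Z.
$$

For $\delta<\delta_c$, the only critical point of $\epsilon_1$ is its minimum. Each level between the minimum and zero is a periodic orbit that crosses the real axis at $0<\alpha_-<\alpha_+$. These are the extremes of $|\psi|$. The ratio $\alpha_-/\alpha_+$ takes every value in $(0,1)$. Fix one such orbit, with energy $\epsilon_1<0$.

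**The macro-particle and the wave.** Replace the bunching of the sea by a prescribed $2\pi$-periodic reversible function $g(\tau)$, so that $B=(1-n_c)e^{i\zeta}+g(\tilde\Omega t)$. Start from $\psi=\alpha_+$ and $\zeta=0$, with macro-particle momentum $p_0$. By reversibility, the solution is periodic if $\zeta=\arg\psi=0$ at $t=\pi/\tilde\Omega$.

On the unperturbed orbit, the Jacobian of these two conditions with respect to $(v,\pi/\tilde\Omega)$ is a nonzero multiple of $\mathrm{Im}(\dot Z/Z)$ at $Z=\alpha_-$. It does not vanish. Thus $(\psi,\zeta,v,\tilde\Omega)$ is a continuous function of $(g,n_c,p_0)$ on the set

$$
\mathcal K=\{\|g\|_\infty\le r,\ \ \mathrm{Lip}\,g\le r,\ \ 0\le n_c\le r,\ \ |p_0+\alpha_+^2|\le r\}
$$

for small $r$. This set is convex, and compact in the uniform norm. The resulting fields are bounded in $C^1$.

**The boundaries.** Let $j$ be a large integer, and put $q=\pm j\tau+\xi$. The force on $\xi$ contains the rapid factor $e^{\mp ij\tau}$. One integration by parts shows that the period map is $O(1/j)$-close to the shear $(\xi,\xi')\mapsto(\xi+2\pi\xi',\xi')$. This holds with all derivatives on bounded sets, uniformly on $\mathcal K$.

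Fix a Diophantine $\rho$. For large $j$, the invariant curve theorem gives boundaries $P_\pm=\pm(j+\rho)\tilde\Omega+o(1)$, which depend continuously on the point of $\mathcal K$.

**Self-consistency.** Let $\langle\cdot\rangle_s$ denote the normalized average between these boundaries. Define

$$
n_c^{\rm new}=-\frac{(1-n_c)(p_0^2/2-2\alpha_+)-\delta\alpha_+^2}{\langle p^2/2-2\alpha_+\cos q\rangle_s\big|_{t=0}},
$$
$$
p_0^{\rm new}=-\frac{\alpha_+^2+n_c^{\rm new}\langle p\rangle_s\big|_{t=0}}{1-n_c^{\rm new}},\qquad g^{\rm new}=n_c^{\rm new}\langle e^{iq}\rangle_s.
$$

In the first formula, the numerator is close to $\epsilon_1<0$ and the denominator is asymptotic to $j^2\tilde\Omega^2/6$. Hence $0<n_c^{\rm new}=O(j^{-2})$.

Velocities in the sea are $O(j)$. Therefore $g^{\rm new}$, its Lipschitz constant and $p_0^{\rm new}+\alpha_+^2$ are all $O(1/j)$.

For large $j$ this continuous map sends $\mathcal K$ into itself, and Schauder's theorem gives a fixed point. A fixed point solves (1) with $\epsilon=\sigma=0$. As $j\to\infty$, its field and macro-particle converge to the chosen orbit.

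**Result 5.** *For any $\delta<\delta_c$ and $d\in(0,1)$, there is a sequence of exact macro-particle and sea solutions with $\epsilon=\sigma=0$ and periodic intensity such that $\min J/\max J\to d$. Along this sequence $N_c/N\to0$.*

## VIII. Comparing the theory with published simulations

We set $\delta=0$. The values below were evaluated by hand from tabulated elliptic integrals, and no new simulation was performed.

Equation (7) gives $Y/X=2.5227$, $2.5195$, $2.5196$ and $2.5235$ at $k^2=0.92$, $0.93$, $0.94$ and $0.95$. Hence $r_*\simeq2.519$ and $X_*\simeq0.74$. Equality in (5) occurs on the straight part of $T$, so $b_*=r_*/(3+r_*)\simeq0.456$. The interval (6) becomes

$$
0.593\le J<1.
$$

The statistical prediction $0.655$ and the measured average $0.62$ [4] both lie near its lower end.

With the same input as Ref. [4], namely $b=0.530$ and $J=0.655$, Eq. (9) gives $k^2\simeq0.645$.

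| | Closure of Ref. [4] | Eqs. (9) and (16) | $N$-body simulations |
|---|---|---|---|
| $N_m/N$ | 0.472 | 0.464 | 0.5 [4] |
| $\bar\omega$ | −0.655 | −0.655 | −0.50 [4] |
| $\Delta\omega$ | 5.408 | 5.14 | 5.10 [4] |
| $\lvert V_\pm\rvert$ | 0.599 | 0.635 | 0.85 and 0.8 [4] |
| $\Omega$ | no formula | 1.39 | 1.291 [7] |

The discrepancy in the width of the sea falls from 6% to below 1%. The boundary amplitude improves slightly, $N_m$ moves slightly away from the measurement, and $\bar\omega$ is unchanged. The simulated laser oscillates with a large amplitude, whereas the table lists stationary parameters and the frequency at zero amplitude. Exact agreement is therefore not expected.

## IX. Conclusion

The macro-particle and the sea form an exact, nonlinearly stable solution of the Vlasov-wave system at every detuning. Their parameters follow from the intensity through (9), and this family covers exactly the intensities that any monotone state can have. The oscillations of the reduced model also have exact counterparts, in which all harmonics of the boundaries are retained and no damping occurs.

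Two questions remain open. First, the intensity selected by the cold beam is bounded here only under the assumption of a monotone stationary state, and its precise value still needs an input such as the statistical theory. Second, our periodic solutions have either a small amplitude or a light sea. The simulated regime, with a large amplitude and $N_c\simeq N/2$, lies between these two cases.

## Appendix

**The water-bag curve.** Set $a=1$ and $u_b=[2(\lambda-2+2\cos q)]^{1/2}$. Let $m_j=\int u_b^j\,dq$, integrated over the range where $u_b>0$, and put

$$
M(\lambda)=\int(\lambda-h)_+\,dq\,du=\tfrac23m_3.
$$

The area of the water-bag is $M'=2m_1$, and $M''=2m_{-1}$. The integral of $u^2$ over the water-bag equals $M$. Since $\langle h\rangle=\lambda-M/M'$, we obtain

$$
Y=\frac{M}{M'},\qquad X=\frac\lambda2-\frac34Y. \tag{A1}
$$

Evaluating $m_1$ and $m_3$ gives (7). With $\Gamma=m_3m_{-1}/m_1^2$, differentiation gives

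$$
Y'=1-\frac\Gamma3,\qquad X'=\frac{\Gamma-1}{4}. \tag{A2}
$$

The Cauchy-Schwarz inequality gives $\Gamma>1$. Moreover $X\to1$ and $Y\to\infty$ as $\lambda\to\infty$. This proves (a).

For $\lambda>4$ we have $m_j'=jm_{j-2}$, so

$$
\frac{\Gamma'}{\Gamma}=3\frac{m_1}{m_3}-2\frac{m_{-1}}{m_1}-\frac{m_{-3}}{m_{-1}}<0,
$$

because $m_j$ is strictly log-convex in $j$. Thus $\Gamma$ decreases from $+\infty$ to 1. The slope

$$
\frac{dY}{dX}=\frac{4(3-\Gamma)}{3(\Gamma-1)}
$$

increases from $-4/3$ to $+\infty$, which proves (c).

On the same arc, $X\,dY/dX-Y$ is strictly increasing. It starts negative, and it must become positive because $Y/X\to\infty$. This proves (b) for $\lambda>4$.

For $\lambda<4$, $M''=2\sqrt2\,K(\sqrt\lambda/2)$ has positive Taylor coefficients, so $M=\sum_{n\ge2}c_n\lambda^n$ with $c_n>0$. The ratio $\lambda/Y=\lambda M'/M$ is the mean of $n$ with weights $c_n\lambda^n$, and it increases with $\lambda$. By (A1), $Y/X$ decreases, which completes (b).

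**The static responses.** For a field of amplitude $\alpha$, the area is $\sqrt\alpha\,M'(\lambda)$. At fixed area,

$$
\frac{d\lambda}{d\alpha}=-\frac{M'}{2\alpha M''}=-\frac{3Y}{2\alpha\Gamma}.
$$

Combining this with (A2) gives the bound used in (12):

$$
\chi_0=\frac{3n_cY}{8a}\Big(1-\frac1\Gamma\Big)<\frac{3n_cY}{8a}.
$$

The same variation displaces the boundary by $du_b=2(\cos q-C_0)\,d\alpha/u_b$. Parseval's identity then gives $\chi_0=\chi_c(0)$.

Next, $u_b\,\partial_qu_b=-2a\sin q$. An integration by parts gives

$$
\int u_b\cos q\,dq=2a\int\frac{\sin^2q}{u_b}\,dq=\frac{2\pi a}{\omega_b}\sum_\ell S_\ell^2.
$$

The left side equals $2\pi w(1-X)$. Hence $\chi_s(0)=n_c(1-X)/a=\kappa-m/a$.

Finally, along the boundary

$$
u_b=\omega_b+\sum_\ell \frac{2aS_\ell}{\ell\omega_b}\cos\ell\phi,
$$

and the time average of $u_b^2$ is $\omega_bw$. Therefore

$$
\sum_\ell \frac{S_\ell^2}{\ell^2\omega_b^2}=\frac{\omega_b(w-\omega_b)}{2a^2},
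$$

which is the last identity in (15).
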